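\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\begin{frontmatter}

\title{Stable NEC violation in mimetic cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spatially flat universe can turn from contraction to expansion only if the null energy condition (NEC) is violated. Mimetic gravity achieves this with few ingredients, but its simplest versions have a gradient instability, and so does the mimetic model of the bounce of loop quantum cosmology (LQC). We construct covariant, shift-symmetric mimetic theories that reproduce a prescribed bouncing Friedmann equation for arbitrary matter and propagate gravitational waves at the speed of light. We show that such a theory can be made free of ghost and gradient instabilities, at all times and for every equation of state $w\geq w_0$, if and only if an explicit integral is smaller than one. For the LQC equation this holds at $w_0=-1/3$ and fails at $w_0=-2/3$. In particular, a single theory stabilizes every flat LQC bounce with positive mimetic dust density whose matter obeys the strong energy condition above $1/200$ of the bounce density. We also give a closed-form example which, for radiation and mimetic dust, has subluminal sound speeds and a growth rate at most of order the Jeans rate on all scales.
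\end{abstract}

\end{frontmatter}

\section{Introduction}

In a flat Friedmann-Robertson-Walker (FRW) space-time with scale factor $a$ and Hubble parameter $H=\dot a/a$, Einstein's equations in reduced Planck units give $3H^2=\rho$ and $2\dot H=-(\rho+p)$. The null energy condition (NEC), $\rho+p\geq0$, therefore keeps $H$ from rising through zero. A non-singular bounce needs a period with $\dot H>0$, which is what we mean by NEC violation. A well-known example is the effective Friedmann equation of loop quantum cosmology (LQC) \cite{APS},
\begin{equation}
\label{lqc}
3H^2=\rho\left(1-\frac{\rho}{\rho_c}\right),
\end{equation}
for which $\dot H>0$ when $\rho>\rho_c/2$ and $\rho+p>0$.

Mimetic gravity \cite{CM1,CMV}, in which a scalar $\phi$ is constrained to have a unit time-like gradient, produces such backgrounds easily. However, Ijjas, Ripley and Steinhardt \cite{IRS} showed that the theory with a $(\Box\phi)^2$ term has a wrong-sign gradient term on every flat FRW background. Their result was extended to arbitrary $f(\Box\phi)$ \cite{FGM} and to general functions of $\nabla_\mu\nabla_\nu\phi$ \cite{TK,LMNV}. It applies, in particular, to the limiting-curvature model that reproduces Eq.~\eqref{lqc} \cite{CM2,LLNW}, where $c_s^2=-2\rho/(3\rho_c)$ \cite{dHAP}; see also Refs.~\cite{deCesare,Russ,AG}.

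Hirano, Nishi and Kobayashi \cite{HNK} and Zheng et al.\ \cite{ZSML} found that the sign can be reversed by coupling second derivatives of $\phi$ to the curvature, and Ref.~\cite{HNK} gives a stable dust-dominated expansion. Closest to our aim, Gorji, Hosseini Mansoori and Firouzjahi \cite{GMF} proposed quintic curvature couplings that are designed to remove the instability while preserving the bouncing background. These constructions start from actions without ordinary matter. The omission is important, because the same couplings mix the mimetic mode with other fields in the gradient terms \cite{DG}. Experience with Horndeski theories also shows that stability during a finite period need not extend to a complete history \cite{LMR,Kobayashi}. Stable bounces are known in beyond-Horndeski and cuscuton theories \cite{Cai,CPST,YP,MRV,QY}. To our knowledge, no mimetic theory has been shown to be stable along an entire bounce in the presence of ordinary matter.

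In this paper, we use the curvature-coupling mechanism of Refs.~\cite{HNK,ZSML} to construct such theories, and we determine exactly when the construction is possible. The theories contain no explicit function of $\phi$, so they are not tuned to one solution. In Sec.~\ref{basics}, we introduce the action and its backgrounds. In Sec.~\ref{stability}, we reduce gradient stability, for any number of matter fields, to a single Riccati inequality. In Sec.~\ref{bounces}, we solve this inequality, obtain a necessary and sufficient criterion for a stable bounce, and apply it to Eq.~\eqref{lqc}. We discuss the scope of the results in Sec.~\ref{discussion}.

\section{Basics of the theory}
\label{basics}

We supplement the mimetic scalar $\phi$ and the Lagrange multiplier $\lambda$ with an auxiliary scalar $b$,
\begin{equation}
\label{action}
\begin{split}
S=\int d^4x\sqrt{-g}\,\Big(&\frac{F}{2}R+\left(\nabla^\mu\phi\nabla_\mu F+A\right)\Box\phi-W\\
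&+\lambda\left(\nabla^\mu\phi\nabla_\mu\phi+1\right)+\mathcal{L}_m\Big).
\end{split}
\end{equation}
The signature is $(-+++)$. The theory is specified by two smooth functions $F(b)$ and $U(b)$ through
\begin{equation}
\label{AW}
A=2(b-F\cH),\qquad W=3F\cH^2-U,\qquad \cH\equiv U'/6,
\end{equation}
where a prime denotes $d/db$. For $F=1$ and $U=6b^2/(2-3\gamma)$, one has $W=A^2/(2\gamma)$, and eliminating $b$ gives the term $\frac{\gamma}{2}(\Box\phi)^2$ studied in Ref.~\cite{IRS}.

Matter is minimally coupled and consists of any finite number of fields $\psi_I$,
\begin{equation}
\mathcal{L}_m=\sum_I P_I(X_I,\psi_1,\psi_2,\dots),\qquad X_I=-\tfrac12(\nabla\psi_I)^2 .
\end{equation}
This covers irrotational barotropic fluids and scalar fields with potentials. We assume that the matter is healthy by itself,
\begin{equation}
\beta_I\equiv P_{I,X}>0,\qquad \alpha_I\equiv P_{I,X}+2X_IP_{I,XX}>0,
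\end{equation}
and that its energy density $\rho_m$ is non-negative. Its sound speeds are $c_I^2=\beta_I/\alpha_I$. It obeys the NEC, since $\rho_m+p=\sum_I n_I$ with $n_I\equiv\beta_I\dot\psi_I^2$.

In the gauge $\phi=t$, the mimetic constraint sets the lapse to one. The lapse equation only determines $\lambda$, so we may put $N=1$ in the action \cite{HNK}. Let $h_{ij}$ be the spatial metric, $N^i$ the shift, and $K_{ij}=\frac12(\dot h_{ij}-\nabla_iN_j-\nabla_jN_i)$ the extrinsic curvature, so that $\Box\phi=-K$. The Gauss-Codazzi relation reads
\begin{equation}
R=R^{(3)}+K_{ij}K^{ij}-K^2+2\nabla_\mu(\Box\phi\nabla^\mu\phi).
\end{equation}
After integration by parts, its last term cancels the term with $\nabla_\mu F$ in Eq.~\eqref{action}. Defining $\hat K_{ij}=K_{ij}-\cH(b)h_{ij}$, we are left with
\begin{equation}
\label{adm}
S=\int d^4x\sqrt h\left(\frac F2\left(R^{(3)}+\hat K_{ij}\hat K^{ij}-\hat K^2\right)-2bK+U+\mathcal{L}_m\right),
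\end{equation}
which contains no derivatives of $b$.

On a flat FRW background, the Lagrangian is $a^3[-3F(H-\cH)^2-6bH+U+\mathcal{L}_m]$. The $b$-equation factorizes,
\begin{equation}
\label{Ddef}
(H-\cH)\left(2D+F'(H-\cH)\right)=0,\qquad D\equiv1-F\cH' .
\end{equation}
The two branches cannot meet where $D\neq0$. Throughout, a ``solution'' means a flat FRW solution on the branch $H=\cH$, with $\rho>0$ and with matter fields that exist for all $t$. On this branch the $a$-equation is $2\dot b+U+p=0$. Hence $\dot U=-3H(U+p)$, and matter conservation gives $U-\rho_m\propto a^{-3}$. Altogether,
\begin{equation}
\label{background}
H=\cH(b),\qquad \rho\equiv\rho_m+\rho_d=U(b),\qquad \dot b=-\tfrac12(\rho+p).
\end{equation}
Here $\rho_d\propto a^{-3}$ is the mimetic dust, which we take to be non-negative. We write $w=p/\rho$ for the total equation of state. Note that $F$ has dropped out: $U$ fixes the Friedmann equation, and $F$ remains available to control the perturbations.

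We call $U$ a \emph{bouncing law} if it is even about both $b=0$ and some $b=b_c>0$, and
\begin{equation}
\label{law}
\begin{gathered}
U=3b^2+O(b^4),\qquad \cH>0\ \text{ on }(0,b_c),\\
\cH'<1\ \text{ on }(0,b_c],\qquad \cH'(b_c)<0 .
\end{gathered}
\end{equation}
The field ranges over $0<b<2b_c$. In units where $\rho_c=3$, Eq.~\eqref{lqc} is the bouncing law
\begin{equation}
\label{lqcU}
U=3\sin^2b,\qquad \cH=\sin b\cos b,\qquad b_c=\pi/2 .
\end{equation}
For $F=1$, this is the limiting-curvature model in the angular form given in Ref.~\cite{AG}.

Suppose that $\rho_d>0$, or that $w\geq w_0$ for a constant $w_0>-1$. Then $b$ decreases strictly. If it stayed below $b_c$, the universe would always expand, and $\rho+p$ would be bounded away from zero towards the past. By Eq.~\eqref{background}, $b$ would then have exceeded $b_c$ at an earlier time, which is a contradiction. Likewise, $b$ cannot stay above $b_c$. Every such solution therefore bounces exactly once, with $\dot H>0$ at the bounce. Since $a$ is bounded below for all $t$, the solution is causally geodesically complete.

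\section{Linear stability analysis}
\label{stability}

We expand the action in Eq.~\eqref{adm} to second order about an arbitrary solution. For a Fourier mode $k\neq0$, we write $\kappa=k/a$.

\subsection{Tensor and vector modes}

For $h_{ij}=a^2(e^\gamma)_{ij}$ with $\gamma_{ij}$ transverse and traceless, only the terms multiplying $F$ contribute,
\begin{equation}
S^{(2)}_\gamma=\frac18\int dt\,d^3k\,a^3F\left(\dot\gamma_{ij}^2-\kappa^2\gamma_{ij}^2\right).
\end{equation}
Gravitational waves are luminal, and they are ghost-free if and only if $F>0$. Vector perturbations of $h_{ij}$ can be gauged away. The transverse shift then appears only as $\frac F4(\partial_iN^j)^2$, so it vanishes.

\subsection{Scalar modes}

We fix the remaining gauge freedom by $h_{ij}=a^2e^{2\zeta}\delta_{ij}$, take $N^i$ to be a gradient, and define
\begin{equation}
y=\partial_iN^i,\qquad s=\delta b,\qquad u=\sum_I\beta_I\dot\psi_I\,\delta\psi_I,\qquad Z=\dot\zeta-\cH's .
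\end{equation}
At first order, $K-3H=3\dot\zeta-y$ and $\hat K^i{}_j=Z\delta^i_j-\partial_jN^i$. Up to an overall factor $a^3$, there are four contributions to the quadratic Lagrangian:
\begin{itemize}
\item[-] The $\hat K$ terms give $F(-3Z^2+2Zy)$.
\item[-] The spatial curvature gives $F\kappa^2\zeta^2+2F'\kappa^2s\zeta$.
\item[-] The terms $-2bK+U$ give $2s(y-3\dot\zeta)+3\cH's^2$. They also leave $\sqrt h\,(2\dot b+U)$, with background values in the parenthesis, because $\sqrt h K=\partial_t\sqrt h-\partial_i(\sqrt hN^i)$.
\item[-] Matter gives $u(y-3\dot\zeta)+\mathcal{L}_\psi$ and leaves $\sqrt h\,p$. Here we used that the first-order change of $\mathcal{L}_m$ is $a^{-3}\partial_t(a^3u)$ on shell.
\end{itemize}
The last item contains
\begin{equation}
\mathcal{L}_\psi=\frac12\sum_I\left(\alpha_I\,\delta\dot\psi_I^2-\beta_I\kappa^2\delta\psi_I^2\right)+\dots,
\end{equation}
where the dots stand for terms $\delta\psi\,\delta\psi$ and $\delta\psi\,\delta\dot\psi$ with $k$-independent coefficients. The two terms proportional to $\sqrt h$ cancel by Eq.~\eqref{background}. Thus
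\begin{equation}
\label{L2}
\begin{split}
\mathcal{L}^{(2)}={}&F\left(-3Z^2+2Zy\right)+F\kappa^2\zeta^2+2F'\kappa^2s\zeta\\
&+(2s+u)(y-3\dot\zeta)+3\cH's^2+\mathcal{L}_\psi .
\end{split}
\end{equation}

The shift enters linearly and imposes $FZ+s+u/2=0$, that is,
\begin{equation}
\label{constraint}
Ds=-\left(F\dot\zeta+u/2\right).
\end{equation}
The case $D=0$ is degenerate, like $\gamma=0$ in Ref.~\cite{IRS}, and we do not count it as stable. For $D\neq0$, we introduce
\begin{equation}
\label{xidef}
\xi\equiv-F'/D .
\end{equation}
On the constraint, $2F'\kappa^2s\zeta=\xi\kappa^2(2F\dot\zeta+u)\zeta$, while the terms without $\kappa$ outside $\mathcal{L}_\psi$ add up to $(3/F)(Ds^2+Dsu+u^2/4)$. Eliminating $s$ and integrating $\zeta\dot\zeta$ by parts, we find
\begin{equation}
\label{L2red}
\begin{split}
\mathcal{L}^{(2)}={}&\frac{3}{FD}\left(F\dot\zeta+\frac u2\right)^2-3u\dot\zeta-\frac{3u^2}{4F}\\
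&-\kappa^2\left(\frac1a\frac{d}{dt}(aF\xi)-F\right)\zeta^2+\kappa^2\xi u\zeta+\mathcal{L}_\psi .
\end{split}
\end{equation}
No short-wavelength approximation has been made, and there are no $k^4$ terms or higher time derivatives. In \ref{app-hnk}, we check Eq.~\eqref{L2red} against Ref.~\cite{HNK}.

\subsection{Stability conditions}

The kinetic and gradient energies in Eq.~\eqref{L2red} are
\begin{equation}
\label{forms}
\frac{3F}{D}\dot\zeta^2+\frac12\sum_I\alpha_I\,\delta\dot\psi_I^2,
\qquad
\kappa^2\Big(\cG\zeta^2+\frac12\sum_I\beta_I\big(\delta\psi_I-\xi\dot\psi_I\zeta\big)^2\Big),
\end{equation}
where completing the square gives
\begin{equation}
\cG=F(\dot\xi+H\xi-1)+\xi\dot F-\tfrac12\xi^2(\rho_m+p).
\end{equation}
The last term shows that ordinary matter works against the stabilizing coupling. From Eqs.~\eqref{background} and \eqref{xidef},
\begin{equation}
\dot F=\tfrac12\xi D(\rho+p)=\xi\left(\tfrac12(\rho+p)+F\dot H\right).
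\end{equation}
Inserting this, all explicit reference to the matter fields disappears:
\begin{equation}
\label{G}
\cG=F\,\cR[\xi]+\tfrac12\xi^2\rho_d,\qquad \cR[\xi]\equiv\dot\xi+H\xi+\dot H\xi^2-1 .
\end{equation}

Consequently, all kinetic and gradient energies are positive if and only if
\begin{equation}
\label{stable}
F>0,\qquad D>0,\qquad \cG>0 .
\end{equation}
We call a solution \emph{stable} if these inequalities hold at all times. The other terms in Eq.~\eqref{L2red} have $k$-independent coefficients, so they cannot produce a growth rate that diverges with $k$. If instead $F,D>0$ but $\cG<0$, one of the squared sound speeds is negative.

For $F=1$, we have $\xi=0$ and $\cG=-1$. This is the instability of Ref.~\cite{IRS}. With Eq.~\eqref{lqcU}, it gives $c_s^2=-D/3=-2\rho/(3\rho_c)$, in agreement with Ref.~\cite{dHAP}.

\section{Stable mimetic bounces}
\label{bounces}

The conditions in Eq.~\eqref{stable} compete. A positive $\cG$ requires $\xi$ to grow sufficiently fast after the bounce, but by $F'=-\xi D$ a large $\xi$ pushes the value of $F$ at the bounce towards zero. We now show that a single number decides the outcome.

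Fix a bouncing law and a constant $w_0>-1$. The \emph{reference solution} is the one with $w=w_0$ and $\rho_d=0$. It can be supported by a canonical scalar with $\dot\psi^2=\rho+p$ and potential $(\rho-p)/2$. Let $\eta$ be its conformal time, with $t=\eta=0$ and $a=1$ at the bounce. Regarding $a$ and $\eta$ as functions of $b$, we define
\begin{equation}
\label{I}
I(w_0)=\int_0^{b_c}\left(1-\cH'\right)\frac{a^2\eta}{(1+a\cH\eta)^2}\,db .
\end{equation}
We shall prove the following statements.
\begin{itemize}
\item[(A)] There is a function $F$ for which every solution with $w\geq w_0$ at all times is stable if and only if $I(w_0)<1$.
\item[(B)] If $I(w_0)<1$, there are also a function $F$ and a density $\rho_*>0$ such that every solution with $\rho_d>0$ is stable, provided that $w\geq w_0$ whenever $\rho>\rho_*$.
\item[(C)] For the LQC law, $I(-1/3)<0.92$ and $I(-2/3)>1$. Statement (B) holds with $w_0=-1/3$ and $\rho_*=\rho_c/200$.
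\end{itemize}

Let $L(b)=a\eta$ be the proper distance covered by light since the bounce on the reference solution. It is smooth, odd about $b_c$, and has the sign of $\cH$. On the reference solution, $\dot L=1+HL$. On any other solution, Eq.~\eqref{background} therefore gives
\begin{equation}
\label{Ldot}
\dot L=\frac{1+w}{1+w_0}\,(1+HL).
\end{equation}
For a smooth function $\theta(b)\geq0$ with $\theta(b_c)>0$, direct differentiation shows that
\begin{equation}
\label{xitheta}
\xi_\theta\equiv\frac{L}{\theta+\cH L}
\qquad\text{obeys}\qquad
\cR[\xi_\theta]=\frac{\theta\,(\dot L-HL-\theta)-L\dot\theta}{(\theta+HL)^2}.
\end{equation}
In particular, $\theta=1$ gives $\cR[\xi_1]=0$ on the reference solution. This is the Raychaudhuri equation for a light cone with its vertex at the bounce, whose expansion is $2/\xi_1$.

Given $\xi$, Eq.~\eqref{xidef} is a linear equation for $F$,
\begin{equation}
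\label{Fode}
(1-F)'=\xi\left(1-\cH'\right)+\xi\cH'\,(1-F),
\end{equation}
which is solved by $1-F=J_\xi$ with
\begin{equation}
\label{J}
J_\xi(b)=\int_0^b d\sigma\,\xi(\sigma)\left(1-\cH'(\sigma)\right)\exp\int_\sigma^b\xi\cH' .
\end{equation}
To see that this converges for $\xi=\xi_\theta$, choose $b_0<b_c$ such that $\cH'>0$ on $(0,b_0]$. Since $0\leq\xi_\theta\leq1/\cH$ on $(0,b_c)$,
\begin{equation}
\label{dom}
\exp\int_\sigma^{b_c}\xi_\theta\cH'\leq\frac{C}{\cH(\sigma)}\qquad(\sigma\leq b_0),
\end{equation}
where $C$ depends on $\theta$ only through an upper bound for $\xi_\theta$ on $[b_0,b_c]$. The integrand of $J_{\xi_\theta}(b_c)$ is thus at most $C(1-\cH')/\cH^2$ on $(0,b_0]$, which is bounded by Eq.~\eqref{law}.

Finally, on the reference solution, $Y=1/a+H\eta$ satisfies $\dot Y=\dot H\eta=\xi_1\dot HY$ and $Y(0)=1$. Hence $\exp\int_b^{b_c}\xi_1\cH'=1/Y$ and $\xi_1=\eta/Y$, so that
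\begin{equation}
J_{\xi_1}(b_c)=I(w_0).
\end{equation}

\subsection{Necessity of $I<1$}

Assume that the reference solution is stable for some $F$, which need not be symmetric about the bounce. Replacing $F(b)$ by $F(2b_c-b)$ sends $\xi(t)$ to $-\xi(-t)$ and preserves Eq.~\eqref{stable}. We may therefore take $\xi\geq0$ at $t=0$.

Stability implies $\dot\xi>1-H\xi-\dot H\xi^2$, while $\xi_1$ satisfies the corresponding equality and vanishes at $t=0$. By the comparison theorem for first-order differential equations, $\xi\geq\xi_1$ for all $t\geq0$. Since $D>0$, we have $(1-F)'=\xi D\geq\xi_1D$ on $(0,b_c]$, or equivalently
\begin{equation}
\left(\frac{1-F}{Y}\right)'\geq\frac{\xi_1(1-\cH')}{Y}.
\end{equation}
We integrate this from $\sigma$ to $b_c$. For small $\sigma$, the condition $D>0$ gives $1-F>1-1/\cH'=O(\sigma^2)$, and Eq.~\eqref{dom} gives $1/Y=O(1/\sigma)$. The lower limit of $(1-F)/Y$ as $\sigma\to0$ is therefore non-negative, and we obtain
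\begin{equation}
\label{Fbound}
F(b_c)\leq1-I(w_0).
\end{equation}
The absence of a tensor ghost at the bounce requires $I(w_0)<1$. This proves the ``only if'' part of (A).

\subsection{Sufficiency of $I<1$}
\label{sufficiency}

Let $I(w_0)<1$. Choose $\theta(b)$ smooth, even about $b_c$, non-negative and non-decreasing on $(0,b_c]$, and equal to a constant $\theta_0\in(\frac12,1)$ on $[b_1,b_c]$. By Eq.~\eqref{dom} and dominated convergence, $J_{\xi_\theta}(b_c)\to I(w_0)$ as $\theta_0\to1$ and $b_1\to0$. We can thus arrange that $J_{\xi_\theta}(b_c)<1$, and we set
\begin{equation}
\label{Fsol}
F=1-J_{\xi_\theta}.
\end{equation}
Because $\xi_\theta$ is odd and $\cH'$ is even about $b_c$, this solution of Eq.~\eqref{Fode} is smooth and even about $b_c$. It suffices to check the first two conditions in Eq.~\eqref{stable} on $(0,b_c]$.

First, $F(b_c)>0$ by construction. At a zero of $F$ in $(0,b_c)$, we would have $F'=-\xi_\theta<0$, so $F$ could not return to positive values at larger $b$. Hence $F>0$ everywhere.

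Second, $J_{\xi_\theta}>0$ gives $F<1$, so that $D=(1-F)+F(1-\cH')>0$. Equation~\eqref{Fode} then confirms that $-F'/D=\xi_\theta$.

Third, on any solution $\theta$ does not increase during expansion and does not decrease during contraction, so $L\dot\theta\leq0$. Whenever $w\geq w_0$, Eq.~\eqref{Ldot} gives $\dot L-HL\geq1$. By Eqs.~\eqref{G} and \eqref{xitheta},
\begin{equation}
\label{Gpos}
\cG\geq\frac{F\,\theta(1-\theta)}{(\theta+HL)^2}+\frac12\xi_\theta^2\,\rho_d .
\end{equation}
Taking $\theta=\theta_0$ everywhere completes the proof of (A).

For (B), we instead take $\theta=0$ for $\rho\leq\rho_*$ and $\theta>0$ for $\rho>\rho_*$, where $0<\rho_*<U(b_1)$. Above $\rho_*$, Eq.~\eqref{Gpos} gives $\cG>0$. For $\rho\leq\rho_*$, we have $\xi=1/H$, and $\cR[1/H]$ vanishes identically. There,
\begin{equation}
\cG=\frac{\rho_d}{2H^2}>0
\end{equation}
whatever the equation of state, as claimed.

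In both constructions, $1-F\leq\cH\int_0^b(1-\cH')/\cH^2=O(b^2)$ at small $b$. By Eq.~\eqref{AW}, $A=O(b^3)$ and $W=O(b^4)$. The same holds near $2b_c$, up to a constant in $A$ that multiplies a total derivative. Far from the bounce, the action thus approaches Einstein gravity with mimetic dust, with corrections of relative order $\rho/U(b_c)$.

\subsection{The bounce of loop quantum cosmology}

We now evaluate the criterion for Eq.~\eqref{lqcU}, where $1-\cH'=2\sin^2b$.

For $w_0=-1/3$, the reference solution has $a=1/\sin b=\cosh\eta$ and $aH=\tanh\eta$. With $B=\cosh\eta+\eta\sinh\eta$,
\begin{equation}
I(-1/3)=2\int_0^\infty\frac{\eta\cosh\eta}{B^2}\,d\eta=2\int_1^\infty r\,\frac{dB}{B^2},
\qquad r=\frac{\eta}{\eta+2\tanh\eta}.
\end{equation}
The function $r$ increases with $\eta$ and stays below one. At $\eta=1,2,3$, it is smaller than $0.40,\,0.51,\,0.61$, while $B$ is larger than $2.7,\,11,\,40$, respectively. Bounding $r$ by a step function gives
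\begin{equation}
I(-1/3)<2\left(0.40+\frac{0.11}{2.7}+\frac{0.10}{11}+\frac{0.39}{40}\right)<0.92 .
\end{equation}

To obtain an explicit $\rho_*$, take $\sin^2b_1=1/180$ and let $\theta$ vanish for $\sin^2b\leq1/200$. Since $\cH'\leq0$ on $[\pi/4,\pi/2]$ and $\cH(\pi/4)=1/2$, Eq.~\eqref{dom} holds with $C=1/2$. The range $\sigma<b_1$ contributes at most
\begin{equation}
\int_0^{b_1}\frac{\sin^2\sigma}{\cH^2}\,d\sigma=\tan b_1=\frac{1}{\sqrt{179}}<0.075
\end{equation}
to $J_{\xi_\theta}(b_c)$. The remaining range contributes less than $0.92$ once $\theta_0$ is close enough to one. The sum is below one, as required in Sec.~\ref{sufficiency}.

For $w_0=-2/3$, we write $\vartheta=\pi/2-b$. Then $a=1/\cos^2\vartheta$, $\eta=2\vartheta$ and $aH=\tan\vartheta$. The derivative of $\cos\vartheta+2\vartheta\sin\vartheta$ is at most $3\vartheta$, so
\begin{equation}
\begin{split}
I(-2/3)&=\int_0^{\pi/2}\frac{4\vartheta\,d\vartheta}{(\cos\vartheta+2\vartheta\sin\vartheta)^2}\\
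&\geq\int_0^{\pi/2}\frac{4\vartheta\,d\vartheta}{(1+\frac32\vartheta^2)^2}=\frac{4\pi^2}{8+3\pi^2}>1 .
\end{split}
\end{equation}
This completes the proof of (C).

\subsection{A closed-form example}
\label{example}

For matter with positive pressure, an elementary $F$ suffices to stabilize Eq.~\eqref{lqc}. With $z=\sin^2b=\rho/\rho_c$ and a constant $0<\mu<1$, take
\begin{equation}
\label{Fex}
F=1-\mu\sin^2b .
\end{equation}
Then $F>0$ and $D=z\Gamma>0$, where $\Gamma=2+\mu-2\mu z$. Moreover,
\begin{equation}
\xi=\frac{2\mu\cot b}{\Gamma}=\frac{\ell}{1+H\ell},\qquad \ell=\frac{2\mu}{2-\mu}\cot b .
\end{equation}
The identity in Eq.~\eqref{xitheta} applies with $\theta=1$ and $\ell$ in place of $L$. Using $\dot b=-\frac32(1+w)z$ and writing $f=\rho_d/\rho$, we find
\begin{equation}
\label{Gex}
\Gamma^2\cG=(2-\mu)F\big(\mu(2+3w+2z)-2\big)+6\mu^2(1-z)f .
\end{equation}

Suppose that $p\geq w_1\rho_m$ for some $w_1\in(0,\frac23]$, and choose $\mu>2/(2+3w_1)$. Then $w\geq w_1(1-f)$, which implies $3w+2z\geq3w_1-2(1-z)f$. Because $\mu>1/2$, the last term of Eq.~\eqref{Gex} outweighs this negative contribution, and
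\begin{equation}
\label{Glower}
\Gamma^2\cG\geq(2-\mu)F\big(\mu(2+3w_1)-2\big)>0 .
\end{equation}
For instance, $\mu=3/4$ stabilizes every solution with $p\geq\rho_m/4$ and any $\rho_d\geq0$. This includes radiation, a massless scalar, and ekpyrotic matter.

The same choice is subluminal if, in addition, $w\leq1/3$ and all $c_I^2\leq1/3$. The sound speeds are the generalized eigenvalues of the two forms in Eq.~\eqref{forms}. Minimizing their difference over the $\delta\psi_I$ shows that all speeds are below one if and only if
\begin{equation}
\frac{3F}{D}>\cG+\sum_I\frac{\xi^2n_I}{2(1-c_I^2)} .
\end{equation}
Since $\rho+p\leq4z$, the right-hand side is at most $F\cR[\xi]+3z\xi^2$. For $\mu=3/4$, it is therefore enough that
\begin{equation}
\frac{5}{16}z(1+6z)+\frac{27z(1-z)}{4-3z}<\frac{33}{4}-\frac92z .
\end{equation}
With $1+6z\leq7$, this follows from $753z^2-1256z+528>0$, which holds because the discriminant is $-12800$.

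Finally, the terms without spatial gradients do not hide a fast instability at long wavelengths. In \ref{app-bound}, we show that for mixtures of fluids with constant equations of state there is a positive-definite norm $E_k$ of the scalar perturbations with
\begin{equation}
\label{jeans}
|\dot E_k|\leq C\sqrt\rho\;E_k ,
\end{equation}
where $C$ is independent of $k$ and $t$. The growth rate is at most of order the Jeans rate, on all scales and throughout the bounce.

\section{Discussion}
\label{discussion}

We have shown that mimetic cosmology can violate the NEC without ghost or gradient instabilities along complete bouncing solutions with minimally coupled matter. For the LQC equation, one theory does so for all solutions with $\rho_d>0$ whose matter obeys $\rho_m+3p\geq0$ above $\rho_c/200$. At lower densities, the matter may include an inflaton or a positive cosmological constant. The bounce is not an artifact of the conformal frame, since $F$ is smallest at the bounce and $\sqrt F\,a$ bounces as well.

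We have also found that an obstruction survives the introduction of curvature couplings. The result of Ref.~\cite{IRS} forces $F$ to vary. Equation~\eqref{Fbound} gives the least amount by which it must vary, and Sec.~\ref{sufficiency} shows that this bound can be approached arbitrarily closely. When $I\geq1$, the required variation cannot be accommodated with $F>0$. In the stable cases, $\xi$ passes through zero, which is analogous to the way beyond-Horndeski theories evade the no-go theorem for Horndeski bounces \cite{Cai,CPST}.

Our results concern linear perturbations of flat FRW solutions, with initial data on slices of constant $\phi$; on other slices, curvature-coupled mimetic theories can exhibit an additional mode \cite{GBM}. We have not studied large anisotropy, caustics, or the strong-coupling scale. The last deserves attention because the mimetic sound speed is small at low density. The necessity of $I<1$ refers to the family in Eq.~\eqref{action}, whose generality is described in \ref{app-hnk}. It does not cover explicit $\phi$-dependence or $k^4$ dispersion. Lastly, if a matter field has $c_I=1$ and $\xi\dot\psi_I\neq0$, the difference of the two forms in Eq.~\eqref{forms} is indefinite. One scalar mode is then stable but superluminal, as also happens beyond Horndeski \cite{MRV}.

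\appendix

\section{Recovering the results in Ref.~\cite{HNK} from Eq.~\eqref{L2red}}
\label{app-hnk}

Reference~\cite{HNK} treats matter-free Lagrangians that depend on $t$ and on
\begin{equation}
E=K,\quad \mathcal{S}=K_{ij}K^{ij},\quad R=R^{(3)},\quad \mathcal{Y}=R^{(3)}_{ij}K^{ij},\quad \mathcal{Z}=R^{(3)}_{ij}R^{(3)ij}.
\end{equation}
In this appendix only, $L$ denotes such a Lagrangian and subscripts denote its derivatives. The tensor kinetic and gradient coefficients are $L_{\mathcal S}$ and $\mathcal{E}=L_R+\frac{1}{2a^3}\frac{d}{dt}(a^3L_{\mathcal Y})$. The scalar ones, given in Eqs.~(44) and (45) of that paper, are
\begin{equation}
q_1=2L_{\mathcal S}\,\frac{3\mathcal{A}+2L_{\mathcal S}}{\mathcal{A}+2L_{\mathcal S}},\qquad
q_2=-2\mathcal{E}+\frac8a\frac{d}{dt}\left(\frac{a\,\mathcal{C}L_{\mathcal S}}{\mathcal{A}+2L_{\mathcal S}}\right).
\end{equation}
Without explicit time dependence, the background derivatives of $L$ are functions of $H$ alone, and the definitions of $\mathcal{A}$ and $\mathcal{C}$ become
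\begin{equation}
3\mathcal{A}+2L_{\mathcal S}=\frac{d}{dH}\left(L_E+2HL_{\mathcal S}\right),\qquad
\mathcal{C}=\frac13\frac{dL_R}{dH}+\frac{L_{\mathcal Y}}{2}+\frac H3\frac{dL_{\mathcal Y}}{dH}.
\end{equation}
Luminal gravitational waves, $\mathcal{E}=L_{\mathcal S}$, for all values of $\dot H$ require $dL_{\mathcal Y}/dH=0$. It follows that $\mathcal{C}=\frac13dL_{\mathcal S}/dH$. Setting $F=2L_{\mathcal S}$ and $b=-\frac12(L_E+2HL_{\mathcal S})$, we obtain $\mathcal{A}+2L_{\mathcal S}=-2D/(3\cH')$ and $\mathcal{C}=F'/(6\cH')$. Hence
\begin{equation}
q_1=\frac{3F}{D},\qquad q_2=\frac1a\frac{d}{dt}(aF\xi)-F,
\end{equation}
in agreement with Eq.~\eqref{L2red} in the absence of matter.

The two remaining coefficients in the quadratic action of Ref.~\cite{HNK} multiply squares of the spatial curvature. They are fixed by demanding that there be no $k^4$ terms. Wherever $b$ and $H$ are interchangeable variables, Eq.~\eqref{action} therefore reproduces the quadratic action of every non-degenerate, shift-symmetric theory in that class with luminal gravitational waves and no $k^4$ terms.

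\section{Deriving the bound in Eq.~\eqref{jeans}}
\label{app-bound}

Consider the model of Sec.~\ref{example} with $\rho_d\geq0$ and finitely many fluids $P_I(X_I)$ of constant $w_I=c_I^2\geq w_1$. Define
\begin{equation}
v_I=\frac{\delta\psi_I}{\dot\psi_I},\qquad \delta_I=\frac{\delta\dot\psi_I}{c_I^2\dot\psi_I},\qquad \Pi=s+\frac u2,
\end{equation}
so that $u=\sum_In_Iv_I$. Varying Eq.~\eqref{L2} with respect to $s$ gives $3\dot\zeta-y=3\cH's-\xi\kappa^2\zeta$. With $\ddot\psi_I=-3Hc_I^2\dot\psi_I$, the constraint in Eq.~\eqref{constraint} and the equations for $\zeta$ and $\delta\psi_I$ form the closed system
\begin{equation}
\label{system}
\begin{aligned}
\dot\zeta&=-\frac DF\Pi-\frac12\cH'u,\\
\dot\Pi&=-3H\Pi+\frac{\kappa^2}{3}\Big(\cG\zeta-\frac\xi2\sum_In_I(v_I-\xi\zeta)\Big),\\
\dot v_I&=c_I^2(\delta_I+3Hv_I),\\
\dot\delta_I&=-\kappa^2(v_I-\xi\zeta)-3\cH'\Pi+\frac32\cH'u .
\end{aligned}
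\end{equation}
Let $\omega=\sqrt z=\sqrt{\rho/3}\leq1$, $Q^2=\kappa^2+\omega^2$, and $V_I=v_I-\xi\zeta+3\cH'\Pi/Q^2$. For the real or the imaginary part of a mode, we define
\begin{equation}
\label{energy}
E_k=\left(\frac{3D}{F}+\frac{\omega^2}{Q^2}\right)\Pi^2+Q^2\cG\zeta^2+\frac12\sum_In_I\left(Q^2V_I^2+c_I^2\delta_I^2\right).
\end{equation}

All constants implied below depend only on $\mu$ and the $w_I$. By Eqs.~\eqref{Fex}--\eqref{Glower}, the quantities $F$, $\cG$ and $D/\omega^2$ lie between positive constants. Furthermore,
\begin{equation}
H=O(\omega),\qquad \sqrt{n_I}=O(\omega),\qquad \xi=O(1/\omega),\qquad \dot\xi=O(1).
\end{equation}
Since $\dot z/z$, $\dot w$ and $\dot f$ are $O(H)$, the time derivative of $\cH'$ and the logarithmic time derivatives of $F$, $D$, $\cG$, $\omega$, $Q$ and $n_I$ are $O(\omega)$.

Write $e=\sqrt{E_k}$. By Eq.~\eqref{energy}, each of $\omega\Pi$, $\omega\Pi/Q$, $Q\zeta$, $Q\sqrt{n_I}\,V_I$ and $\sqrt{n_I}\,\delta_I$ is $O(e)$. The definition of $V_I$ then gives $Q\sqrt{n_I}\,v_I=O(e)$ and $u=O(\omega e/Q)$. The second line of Eq.~\eqref{system} gives $\dot\Pi=O(Qe)$. Using these bounds and $\omega\leq Q$, the system becomes
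\begin{equation}
\begin{aligned}
\dot\zeta&=-\frac DF\Pi+O(\omega e/Q),\\
\dot\Pi&=\frac{Q^2}{3}\Big(\cG\zeta-\frac\xi2\sum_In_IV_I\Big)+O(e),\\
\sqrt{n_I}\,\dot V_I&=\sqrt{n_I}\Big(c_I^2\delta_I+\xi\frac DF\Pi\Big)+O(\omega e/Q),\\
\sqrt{n_I}\,\dot\delta_I&=-Q^2\sqrt{n_I}\,V_I+O(\omega e).
\end{aligned}
\end{equation}

We now differentiate Eq.~\eqref{energy}. The term $\omega^2\Pi^2/Q^2$ contributes $O(\omega e^2)$, because $\dot\Pi=O(Qe)$. In the other terms, the explicit parts of the last four equations give
\begin{equation}
\begin{split}
&\frac{2D}{F}Q^2\Pi\Big(\cG\zeta-\frac\xi2\sum_In_IV_I\Big)-\frac{2D}{F}Q^2\cG\zeta\Pi\\
&\quad+Q^2\sum_In_IV_I\Big(c_I^2\delta_I+\xi\frac DF\Pi\Big)-Q^2\sum_In_Ic_I^2\delta_IV_I=0 .
\end{split}
\end{equation}
Each remainder and each derivative of a coefficient contributes $O(\omega e^2)$. Thus $\dot E_k=O(\omega E_k)$, which is Eq.~\eqref{jeans}.

\end{document}
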